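\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cF}{\mathcal F}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
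\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Automorphisms of twisted Chevalley groups]
{Automorphisms of twisted Chevalley groups over commutative rings:
a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bunina and Makadiya determined the automorphisms of the elementary
and full twisted Chevalley groups of types ${}^2A_\ell$
($\ell\geq3$), ${}^2D_\ell$ ($\ell\geq4$), ${}^2E_6$, and
${}^3D_4$, in every isogeny type, over commutative rings with $1/2$
(and $1/3$ in triality). We give a short proof of their complete
result.

One computation of a first cohomology group replaces the matrix
normalizations of their five papers on local rings. This group
vanishes except for ${}^2A_3$ and ${}^2A_4$ in characteristic three.
There it is a line, spanned by a class coming from the Weil
representation of $\mathrm{Sp}_4(\mathbb F_3)$, and it accounts for
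the exceptional automorphisms. The trace-preserving automorphisms
in triality become ordinary coefficient maps over an $S_3$-closure
of the ring.
\end{abstract}

\maketitle

\section*{Introduction}

Over a field, the automorphisms of a twisted Chevalley group are
known from the work of Steinberg and of Borel and Tits. Over a ring
one must also decide how far an automorphism can move away from its
reductions modulo maximal ideals.

Bunina and Makadiya \cite{BM} answered this question for arbitrary
commutative rings. Their proof rests on five papers
\cite{BM1,BM2,BM3,BM4,BBM}, each treating one family of groups over
local rings. We prove the same two theorems, under the same
hypotheses, by an argument common to all families. No result of
these six papers is assumed.

\subsection*{Main results}

Let $\Phi$ be a root system with a diagram automorphism $\rho$ of
order $m\in\{2,3\}$, of twisted type
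$$
 {}^2A_\ell\ (\ell\geq3),\qquad {}^2D_\ell\ (\ell\geq4),\qquad
 {}^2E_6,\qquad {}^3D_4.
$$
Let $R$ be a commutative ring in which $2m$ is invertible, and let
$\theta$ be an automorphism of $R$ with $\theta^m=\mathrm{id}$.
Fix a $\rho$-stable lattice $\Lambda$ between the root lattice
$\Lambda_r$ and the weight lattice $\Lambda_w$, and let $\bG_\Lambda$
be the corresponding pinned split group. Put $\sigma=\rho\theta$ and
$G_\Lambda(R)=\bG_\Lambda(R)^\sigma$. The relative root subgroups
generate the elementary group $E_\Lambda(R)$. We omit $\Lambda$ in
the adjoint case. The action of $g\in G(R)$ on these groups is
denoted by $i_g$. Three further kinds of factors occur.

\smallskip
\noindent\emph{Coefficient factors.}
Let $\Aut_{\mathrm{tr}}(R,\theta)$ be the group of ring
automorphisms commuting with $\Tr=1+\theta+\dots+\theta^{m-1}$.
Each $\mu$ in this group gives an automorphism $\mu_\sharp$ of
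$G_\Lambda(R)$ that applies $\mu$ to all root parameters. For $m=2$
the condition says that $\mu\theta=\theta\mu$, and $\mu_\sharp$ is
the entrywise map $\mu_*$. For $m=3$ see
Section~\ref{sec:triality}.

\smallskip
\noindent\emph{Exceptional factors.}
In types ${}^2A_3$ and ${}^2A_4$, let $\fb$ be the ideal generated
by $3$ and all $r-\theta(r)$ and $r^3-r$, and put
$$
 \mathcal E=\{\delta\in R\mid\theta(\delta)=-\delta,\ \delta\fb=0\}.
$$
Section~\ref{sec:exceptional} attaches to $\delta\in\mathcal E$ an
automorphism $\Theta_\delta$ of $E_\Lambda(R)$, additively in
$\delta$. In the other types put $\mathcal E=0$ and
$\Theta_0=\mathrm{id}$.

\smallskip
\noindent\emph{Graph factors.}
In type ${}^2D_4$, fix a diagram automorphism $\tau$ of order three.
Let $\mathcal C_\Lambda$ consist of the triples
$\mathbf e=(e_j)_{j\in\ZZ/3}$ of orthogonal idempotents with sum $1$
such that $\theta(e_j)=e_{-j}$, and $e_j=0$ whenever
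$\tau^j\Lambda\ne\Lambda$. The automorphism $\Gamma_{\mathbf e}$
acts as $\tau^j$ over $e_jR$. In the other types
$\mathcal C_\Lambda$ has one element, which acts trivially.

\begin{maintheorem}[Elementary groups]\label{thm:A}
The automorphisms of $E_\Lambda(R)$ are exactly the products
$$
 i_g\circ\Gamma_{\mathbf e}\circ\Theta_\delta\circ\mu_\sharp
$$
with $g\in G(R)$, $\mathbf e\in\mathcal C_\Lambda$,
$\delta\in\mathcal E$, and $\mu\in\Aut_{\mathrm{tr}}(R,\theta)$.
Different quadruples $(g,\mathbf e,\delta,\mu)$ give different
automorphisms.
\end{maintheorem}

An automorphism is \emph{central} if it has the form
$x\mapsto\zeta(x)x$ for a homomorphism $\zeta$ into the center.

\begin{maintheorem}[Full groups]\label{thm:B}
The subgroup $E_\Lambda(R)$ is characteristic in $G_\Lambda(R)$.
The product in Theorem~\ref{thm:A} extends to $G_\Lambda(R)$ exactly
when $\delta=0$ or $(\Phi,\Lambda)=(A_3,\Lambda_w)$. In these cases
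each of its factors is defined on $G_\Lambda(R)$. Every automorphism
of $G_\Lambda(R)$ is uniquely
$$
 i_g\circ\Gamma_{\mathbf e}\circ\Theta_\delta\circ\mu_\sharp
 \circ\varphi_0
$$
with such data and with $\varphi_0$ central, and all these products
are automorphisms. If $\Lambda=\Lambda_r$, then
$\varphi_0=\mathrm{id}$.
\end{maintheorem}

\subsection*{Relation to earlier work}

Both theorems are due to Bunina and Makadiya \cite{BM}, and so is
the outer plan of the proof: normalize a finite frame, glue by
uniqueness, and recover the ring from rank-two commutators.
Section~\ref{sec:full} follows their passage to isogenies and full
groups, with some shortcuts. The description of $\Theta_\delta$ by a
cocycle comes from \cite{BM2}, where the cocycle is produced by a
finite calculation. The new parts are the cohomology computation
of Section~\ref{sec:rigidity} and the arguments of
Sections~\ref{sec:exceptional} and~\ref{sec:triality}.

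Untwisted groups over rings were treated by Klyachko \cite{Kl} and
Bunina \cite{Bu}. Gvozdevsky \cite{Gv} used infinitesimal lifting to
describe isomorphisms of isotropic adjoint groups. His work is the
closest to ours in method, but it concerns reductive group schemes
and does not cover ramified $\theta$. That vanishing of $H^1$ implies
rigidity is a principle of Weil \cite{We}. Arias-de-Reyna and
B\"ockle \cite{AB} used cohomology in a similar way to replace matrix
calculations over complete local rings with finite residue field.
Root subgroups are recognized by commutation conditions in
\cite{Vo,Gv}.

Normality of $E(R)$ is known \cite{Su,GM}; we include a proof by the
localization method of Suslin and Taddei \cite{Ta}. Our extraction
of a root element from a normal subgroup is a variant of
\cite[Subsection~9.2]{BM}, which goes back to Stepanov. The use of
Weil representations to produce self-extensions is an idea of Tiep
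and Zalesskii \cite{TZ}. The ring in Section~\ref{sec:triality} is
modelled on the $S_n$-closure of Bhargava and Satriano \cite{BS}.

Besides the basic theory of split groups \cite{Co,St1}, we use the
isomorphism theorem over fields (Theorem~\ref{thm:fields}) and a few
classical facts on regular unipotent elements, $\mathrm{SL}_2$, and
$\mathrm{Sp}_4(\FF_3)$. Each is stated where it is needed.

\subsection*{Idea of the proof}

Let $\cF$ be the group generated by the root elements of parameter
one, and let $\varphi$ be an automorphism of $E(R)$.

\smallskip
\noindent\emph{Deformations of the frame.}
Modulo a maximal ideal, $\varphi|_{\cF}$ is conjugate to the standard
map. Its lifts to a henselian local ring are controlled by the first
cohomology of $\cF$ in the Lie algebra. A cohomology class is
determined by a homomorphism from the $\mathrm{SL}_2(\ZZ)$ of a long
root to the Cartan subalgebra, and this homomorphism can be nonzero
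only for $A_3$ and $A_4$ in characteristic three.

\smallskip
\noindent\emph{The exceptional parameter.}
In those two types the deformation has one parameter $z$.
Linearizing two commutation relations gives one cubic equation.
It forces the residue field to be $\FF_3$ and $z$ to annihilate the
maximal ideal.

\smallskip
\noindent\emph{Globalization.}
The normalizing data are unique over every $R$-algebra, so they
descend to $R$ and are compatible with $\sigma$. For this reason our
local target rings need no operator, and fixed and non-fixed maximal
ideals are handled together.

\smallskip
Sections~\ref{sec:prelim} and~\ref{sec:residual} contain the
notation and the reduction to fields. Section~\ref{sec:rigidity} is
the core of the paper. Sections~\ref{sec:exceptional}
and~\ref{sec:triality} treat the exceptional and triality factors,
and Sections~\ref{sec:global} and~\ref{sec:full} finish the proofs.

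\section{Preliminaries and local models}\label{sec:prelim}

We describe the root subgroups through the weights of the folded
group, and record what is needed about localization. All rings are
algebras over $\ZZ'=\ZZ[1/(2m)]$. We assume $R\neq0$ and put
$R_0=R^\theta$. We write ${}^gx=gxg^{-1}$ and
$[x,y]=xyx^{-1}y^{-1}$.

\subsection{Relative roots and root coordinates}

Let $\bT$ be the pinned torus of $\bG$, let $\fg$ be the Lie algebra
of $\bG$, and let $q\colon\bG_\Lambda\to\bG$ be the central isogeny.
We regard $\bG$ as a closed subgroup of $\mathrm{GL}(\fg)$ and write
$gv$ for the adjoint action. If $J$ is an ideal of square zero, the
points of $\bG$ that are trivial modulo $J$ are written $1+W$ with
$W\in\fg\otimes J$.

The group $\bH=\bG^\rho$ is split adjoint, with maximal torus
$\bT^\rho$ and root system $\Psi$:
$$
\begin{array}{c|ccccc}
 \text{type}&{}^2A_{2n-1}&{}^2A_{2n}&{}^2D_{n+1}&{}^2E_6&{}^3D_4\\
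 \hline
 \Psi&C_n&B_n&B_n&F_4&G_2
\end{array}
$$
We count $B_2$ as $C_2$. The nonzero weights of $\bT^\rho$ on $\fg$
are the roots in $\Psi$ and, for $\Phi=A_{2n}$, the doubles of the
short roots. Each $\fg_\nu$ with $\nu\ne0$ is spanned by the root
vectors of one $\rho$-orbit in $\Phi$, and $\fg_0$ is the Lie algebra
of $\bT$.

There is an exponential map $\fg_\nu\to\bG_\Lambda$ for each
$\nu\neq0$. It is a product of commuting root maps, except for a
short root with $\Phi=A_{2n}$, where it is $Y\mapsto1+Y+Y^2/2$.
Its image $\bV_\nu$ is a closed subscheme, and
\begin{equation}\label{eq:exp}
 \exp(Y)\exp(Y')\exp(Y)=\exp(2Y+Y').
\end{equation}
For $\lambda\in\Psi$ put $\bU_\lambda=\bV_\lambda\bV_{2\lambda}$,
where $\bV_{2\lambda}=1$ if $2\lambda$ is not a weight. The relative
root subgroups are the groups $\bU_\lambda(R)^\sigma$.

We have $\Aut\bG=\bG\rtimes\mathcal D$, where $\mathcal D$ is the
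group of the diagram. Let $\mathcal D_0$ be the subgroup preserving
each $\rho$-orbit of nodes. It is $\langle\rho\rangle$ for $m=2$ and
$S_3$ for $m=3$, and it fixes $\bH$ pointwise. Put
$\bG^+=\bG\rtimes\langle\tau\rangle$ in type ${}^2D_4$ and
$\bG^+=\bG$ otherwise. Then
\begin{equation}\label{eq:plus}
 \Aut\bG=\bG^+\rtimes\mathcal D_0,\qquad
 \bG^+(R)^\sigma=G(R)\rtimes\mathcal C_{\Lambda_r}.
\end{equation}

Choose Chevalley generators $e_\lambda$ for $\bH$, those of the
simple roots being the sums of the pinning vectors. Write
$e_\lambda=\sum_ie_{\lambda,i}$ as a sum of absolute root vectors
with $e_{\lambda,i}=\rho^ie_{\lambda,0}$. In triality we fix a
transposition $\pi\in S_3$ and take $e_{\lambda,0}$ fixed by $\pi$;
this gives the Weyl-coherent coordinates of \cite{BM}. The points of
$\bV_\lambda(R)^\sigma$ are
$$
 x_\lambda(t)=\exp\Bigl(\sum_i\theta^i(t)e_{\lambda,i}\Bigr),
$$
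with $t\in R_0$ if $\fg_\lambda$ has rank one and $t\in R$ otherwise.
Short roots always have parameters in $R$.

If $\theta$ permutes the factors of $R=B^m$ cyclically, projection to
one factor identifies $G_\Lambda(R)$ with $\bG_\Lambda(B)$, and
$E_\Lambda(R)$ with the untwisted elementary group. Applied to
$e_1R\times e_2R$, this shows that $\Gamma_{\mathbf e}$ preserves
$E_\Lambda(R)$.

\subsection{The standard frame}

Put
$$
 u_\lambda=x_\lambda(1),\qquad
 w_\lambda=u_\lambda u_{-\lambda}^{-1}u_\lambda,\qquad
 h_\lambda=w_\lambda^2.
$$
The element $h_\lambda$ acts on $\fg_\nu$ by
$(-1)^{\langle\nu,\lambda^\vee\rangle}$. The $u_\lambda$ form the
\emph{standard frame}. Let $\cF\subset\bG(\ZZ')$ be the group they
generate, and let $\iota\colon\cF\to\bG(T)$ be the natural map, for
any ring $T$.

Every long root is a sum of two short roots. Suppose that
$\alpha,\beta$ are short and that $\nu=\alpha+\beta$ is a long root
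or a doubled short root occurring in $\fg$. Then
$[u_\alpha,\exp Y]=\exp[e_\alpha,Y]$ for $Y\in\fg_\beta\otimes R$.
Moreover, $\ad e_\alpha\ad e_{-\alpha}$ acts on $\fg_\nu$ by the unit
$\langle\nu,\alpha^\vee\rangle\in\{m,4\}$. Hence
\begin{equation}\label{eq:long}
 \bV_\nu(R)^\sigma=\{[u_\alpha,x_\beta(t)]\mid t\in R\}.
\end{equation}

\begin{lemma}\label{lem:gen}
The group $E_\Lambda(R)$ is generated by the $x_\beta(t)$ with
$\beta$ short. It is perfect, and it is the normal closure of
$h_\gamma$ for any long root $\gamma$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:long}. For short $\beta$
there is a long $\gamma$ with $\langle\beta,\gamma^\vee\rangle=1$,
and then $x_\beta(t)=[x_\beta(t/2),h_\gamma]$. All long roots are
conjugate under the Weyl group.
\end{proof}

In particular, an equivariant surjection of rings induces a
surjection of elementary groups.

\subsection{Localization}

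Let $\fp$ be a maximal ideal of $R_0$. The maximal ideals of $R$ over
$\fp$ form one $\theta$-orbit. Let $K_\fp$ be the quotient of $R$ by
their intersection; it is also the quotient of the semilocal ring
$R_\fp$ by its radical. With $k_0=R_0/\fp$, the algebra $K_\fp$ is
$k_0$, a cyclic field extension of degree $m$, or $k_0^m$.

For a maximal ideal $\fm$ of $R$, let $A_\fm$ be a strict
henselization of $R_\fm$. It is faithfully flat over $R_\fm$, its
maximal ideal is $\fm A_\fm$, and its residue field is a separable
closure of $R/\fm$. These rings are our local models.

\begin{lemma}\label{lem:local}
The group $G_\Lambda(R_\fp)$ is generated by $E_\Lambda(R_\fp)$ and
the $\sigma$-fixed points of the torus.
\end{lemma}

\begin{proof}
Let $g\in G_\Lambda(R_\fp)$. Its image over $K_\fp$ lies in a Bruhat
cell $\mathbf Bn\mathbf B$ with $n\in E_\Lambda(K_\fp)$. This is clear
for $k_0^m$. Over a field the Weyl element of the cell is
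$\rho$-fixed, so it is represented by a product of the $w_\lambda$.
Lift $n$ to $E_\Lambda(R_\fp)$. Then $n^{-1}g$ lies in the open cell
$\bU^-\bT_\Lambda\bU^+$ over $K_\fp$, and hence over $R_\fp$. Its
components in the torus and in the groups $\bU_\lambda$ are unique,
so they are $\sigma$-fixed.
\end{proof}

We shall twice use the following \emph{dilation principle}, which is
seen by comparing coefficients. If two matrices over $R[X]$ agree at
$X=0$ and over $R_\fp[X]$, then they agree after a substitution
$X\mapsto s'X$ with $s'\in R_0\setminus\fp$.

\begin{proposition}\label{prop:normal}
The subgroup $E(R)$ is normal in $G(R)$.
\end{proposition}

\begin{proof}
Fix $g\in G(R)$, a short root $\beta$, and $t\in R$. The elements
$s\in R_0$ with ${}^gx_\beta(sR_0t)\subseteq E(R)$ form an ideal. We
show that it lies in no maximal ideal $\fp$.

Let $F_n$ be generated by the $\sigma$-fixed points of all $\bV_\nu$
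over $R_\fp[X,Z]$ with coordinates divisible by $Z^n$. A generator of
$F_{2n}$ of weight $\nu$ is a product of generators of $F_n$ whose
weights are not proportional to $\nu$. Indeed, choose $\alpha\in\Psi$
not proportional to $\nu$ such that $\nu-\alpha$ is a weight and
$\nu+\alpha$ is not. Then $\ad e_\alpha\ad e_{-\alpha}$ is a unit
scalar on $\fg_\nu$. So the generator occurs as a factor in the
commutator formula for $[x_\alpha(Z^n),\exp Y]$, with a suitable
$\sigma$-fixed $Y$ of weight $\nu-\alpha$ divisible by $Z^n$. A factor
of weight $2\nu$, if present, is expanded in the same way.

The commutator formula now gives ${}^aF_{2n}\subseteq F_n$ for every
root element $a$ over $R_\fp$. By Lemma~\ref{lem:local},
${}^gx_\beta(Z^nXt)\in F_1$ for some $n$. Substituting for $Z$ a common
denominator $s\in R_0\setminus\fp$, we find $y(X)\in E(R[X])$ that
agrees with ${}^gx_\beta(s^nXt)$ over $R_\fp[X]$. We may replace $y(X)$
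by $y(X)y(0)^{-1}$. Dilation then puts some $s^ns'$ in the ideal.
\end{proof}

By Lemma~\ref{lem:gen}, $E_\Lambda(R)$ is the commutator subgroup of
the preimage $q^{-1}E(R)\subseteq G_\Lambda(R)$. So it is preserved by
every $i_g$, and it is normal in $G_\Lambda(R)$.

\section{Maximal congruence quotients and residual standardness}
\label{sec:residual}

We show that an automorphism permutes the kernels $N_\fp$ of the maps
$E(R)\to E(K_\fp)$. The following classical theorem then applies.

\begin{theorem}[Steinberg, Borel--Tits]\label{thm:fields}
For $i=1,2$, let $\mathbf L_i$ be a quasi-split absolutely simple
adjoint group of relative rank at least two over a field $k_i$.
Assume that the characteristic is not $2$, and not $3$ in type $G_2$.
Let $L_i^+$ be generated by the $k_i$-points of the unipotent radicals
of two opposite Borel subgroups. Then $L_i^+$ is simple, and every
isomorphism $L_1^+\to L_2^+$ is induced by a field isomorphism
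$k_1\to k_2$ and an isomorphism
$\mathbf L_1\times_{k_1}k_2\to\mathbf L_2$.
\end{theorem}

See \cite[Theorems~5 and~34]{St1} for simplicity,
\cite[Theorems~30, 36, 37]{St1} for finite fields, and
\cite[8.11]{BT} for infinite fields. Each $E(K_\fp)$ is such a group
over $k_0$. Here $\mathbf L=\bH$ if $K_\fp=k_0$, and $\mathbf L$ is a
quasi-split form of $\bG$ otherwise.

\begin{proposition}\label{prop:max}
Every proper normal subgroup $N$ of $E(R)$ lies in some $N_\fp$.
\end{proposition}

\begin{proof}
Fix a long root $\gamma$. The ideal
$\fa=\{s\in R_0\mid x_\gamma(sR_0)\subseteq N\}$ is proper, since
otherwise $N$ contains $u_{\pm\gamma}$ and $h_\gamma$. Choose
$\fp\supseteq\fa$ and suppose that $N\not\subseteq N_\fp$. Since
$E(K_\fp)$ is simple, some $n\in N$ reduces to $w_\gamma$.

Let $\mathbf P$ be the parabolic subgroup of $\bG$ defined by
$\gamma^\vee$. Its unipotent radical $\mathbf Q$ centralizes
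$\bU_\gamma$, and the cell
$\mathbf Qw_\gamma\mathbf P\simeq\mathbf Q\times\mathbf P$ is open.
So $n=aw_\gamma b$ over $R_\fp$, with $\sigma$-fixed $a\in\mathbf Q$
and $b\in\mathbf P$. Choose $\alpha\in\Psi$ with
$\langle\alpha,\gamma^\vee\rangle=1$ and
$j:=\langle\gamma,\alpha^\vee\rangle\leq2$. The elements
$$
 {}^{(w_\gamma b)^{-1}}x_{-\alpha}(Z),\qquad {}^ax_\alpha(Z)
$$
of $\mathbf Q(R_\fp[Z])^\sigma$ have root coordinates without constant
term. For a suitable value $Z=s\in R_0\setminus\fp$, they therefore
come from elements $\xi_1,\xi_2$ of
$\mathbf Q(R)^\sigma\subseteq E(R)$. Put
$$
 y_0(X)=[{}^n\xi_1,x_\gamma(X)],\qquad y_{i+1}(X)=[\xi_2,y_i(X)].
$$
As $\xi_1$ commutes with $\bU_\gamma$, we have $y_i(r)\in N$ for all
$r\in R_0$. Over $R_\fp$ we have ${}^n\xi_1={}^ax_{-\alpha}(s)$ and
$\xi_2={}^ax_\alpha(s)$, and $a$ centralizes $\bU_\gamma$. The $A_2$
or $B_2$ commutator formula in $\bH$ gives
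$y_j(X)=x_\gamma(\pm js^{2j}X)$ there. By dilation, $\fa$ contains
some $s^{2j}s'\notin\fp$, a contradiction.
\end{proof}

\begin{proposition}[Residual standardness]\label{prop:res}
Let $\varphi\in\Aut E(R)$, and let $k$ be the residue field of
$A_\fm$. The composite of $\varphi$ with $E(R)\to\bG(k)$ is
$i_g\circ d\circ\eta_*$, where $g\in\bG^+(k)$, $d\in\mathcal D_0$, and
$\eta\colon R\to k$ is a homomorphism with maximal kernel. For $m=2$
one can take $d=1$.
\end{proposition}

\begin{proof}
Let $\fp=\fm\cap R_0$. By Proposition~\ref{prop:max}, the maximal
normal subgroup $\varphi^{-1}(N_\fp)$ is some $N_{\fp'}$. Apply
Theorem~\ref{thm:fields} to $E(K_{\fp'})\to E(K_\fp)$. Extend the
resulting field isomorphism to an embedding of a field factor of
$K_{\fp'}$ into $k$; this defines $\eta$. Over $k$ the two algebraic
groups are both $\bG$ or both $\bH$, by dimension. Automorphisms of
$\bH$ are inner and so extend to $\bG$. Now use \eqref{eq:plus} and,
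for $m=2$, the equality $\rho\circ\eta_*=(\eta\theta)_*$ on $E(R)$.
\end{proof}

Note that $d\circ\eta_*$ fixes the frame and maps $x_\beta(R)$ into
$\bV_\beta(k)$.

\section{Rigidity of the standard frame}\label{sec:rigidity}

In this section $k$ is a field and $M=\fg\otimes k$. The component of
$v\in M$ of weight $\nu$ is written $v_\nu$. One lemma on fixed
vectors gives both root recognition and the cohomology of $\cF$.

\subsection{Fixed vectors and root recognition}

Since $\bG$ is adjoint, the map
\begin{equation}\label{eq:adj}
 M_0\longrightarrow\bigoplus_{\alpha\text{ simple}}M_\alpha,
 \qquad v\longmapsto([e_\alpha,v])_\alpha,
\end{equation}
is bijective. For a short root $\beta$, let $\Psi(\beta)$ be the set
of long roots $\alpha$ with $\langle\beta,\alpha^\vee\rangle\geq0$.
For these roots $\bU_\alpha$ commutes with $\bU_\beta$.

\begin{lemma}\label{lem:fixed}
Let $v\in M$.
\begin{enumerate}
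\item If $u_\alpha v=v$, then $v_\nu=0$ whenever
$\langle\nu,\alpha^\vee\rangle<0$.
\item If $\cF$ fixes $v$, then $v=0$.
\item Let $\beta$ be short and $\gamma$ long, with
$\langle\beta,\gamma^\vee\rangle=\pm1$. If $h_\gamma v=-v$ and
$u_\alpha v=v$ for all $\alpha\in\Psi(\beta)$, then $v\in M_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise choose $\nu$ with $v_\nu\neq0$ and
$\langle\nu,\alpha^\vee\rangle=-i<0$ minimal. Put $e=\ad e_\alpha$ and
$f=\ad e_{-\alpha}$. Then $ev_\nu=0$, so
$$
 efv_\nu=-iv_\nu,\qquad ef^2v_\nu=-2(i+1)fv_\nu.
$$
Since $i\in\{1,2,m,4\}$ is a unit, $fv_\nu\neq0$, and $\nu-\alpha$ is a
weight. This leaves two cases. In the first, $\Psi=G_2$, $i=1$, and
$f^2v_\nu=0$, against the second formula. In the second,
$\Phi=A_{2n}$, $\alpha$ is short, and $\nu=-\alpha$. Then $e$ sends the
two root vectors of $M_\nu$ to nonzero multiples of two distinct
coroots of an $A_2$-subsystem. These are independent in
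$\mathfrak{pgl}_{2n+1}$ because $n\geq2$, against $ev_\nu=0$.

(2) By (1), $v\in M_0$. Now use \eqref{eq:adj}.

(3) If $\Psi\neq C_n$, the long roots orthogonal to $\beta$ span
$\beta^\perp$, so (1) leaves only the weights $0,\beta,2\beta$. If
$\Psi=C_n$, it also leaves the two long roots with sum $2\beta$. Of
all these weights, only $\beta$ pairs oddly with $\gamma^\vee$.
\end{proof}

\begin{lemma}[Root recognition]\label{lem:recog}
Let $A$ be a local ring with maximal ideal $\fn$ and residue field
$k$, and let $\beta,\gamma$ be as in Lemma~\ref{lem:fixed}(3). Suppose
that $y\in\bG(A)$ reduces into $\bV_\beta(k)$, commutes with
$u_\alpha$ for all $\alpha\in\Psi(\beta)$, and is inverted by
$h_\gamma$. Then $y\in\bV_\beta(A)$.
\end{lemma}

\begin{proof}
Let $J\subseteq\fn$ be the smallest ideal with $y\in\bV_\beta(A/J)$.
It is finitely generated, so by Nakayama's lemma we may assume
$\fn J=0$. Write $y=v(1+W)v$ with $v\in\bV_\beta(A)$ and
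$W\in\fg\otimes J$. Since $v$ satisfies the same relations as $y$, the
$u_\alpha$ fix $W$ and $h_\gamma W=-W$. Thus $W\in\fg_\beta\otimes J$,
and \eqref{eq:exp} gives $y\in\bV_\beta(A)$.
\end{proof}

\subsection{The first cohomology group}

Write $E_{ij}$ for matrix units. Put $\Delta=E_{11}+E_{44}$ for
$\Phi=A_3$ and $\Delta=E_{33}$ for $\Phi=A_4$. In both cases $k\Delta$
is the space of vectors in $M_0$ fixed by all long root elements.

\begin{theorem}\label{thm:H1}
We have $H^1(\cF,M)=0$ unless $\Phi\in\{A_3,A_4\}$ and $k$ has
characteristic three. In those cases every class contains a cocycle
$c$ with $c(u_\gamma)\in k\Delta$ for all long $\gamma$. For any one
long root $\gamma$, such a cocycle is a coboundary if and only if
$c(u_\gamma)=0$.
\end{theorem}

\begin{proof}
Let $c$ be a cocycle, so that $c(xy)=c(x)+xc(y)$.

\smallskip
\noindent\emph{One long root.}
Let $\gamma$ be long. The group
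$S_\gamma=\langle u_\gamma,u_{-\gamma}\rangle$ is a quotient of
$\mathrm{SL}_2(\ZZ)$. The cocharacter $\gamma^\vee$ grades $M$ in
degrees $-2,\dots,2$. In characteristic different from two, a rational
$\mathrm{SL}_2$-module with these weights is semisimple
\cite[II.5.6]{Ja}. So $M=M^{S_\gamma}\oplus M'$ canonically, where
$M'$ is a sum of natural and adjoint modules. The first component of
$c|_{S_\gamma}$ is a homomorphism
$\chi_\gamma\colon S_\gamma\to M^{S_\gamma}$ that depends only on the
class of $c$. We claim that the second component is a coboundary.

On a natural summand this holds because the central element $h_\gamma$
acts as $-1$. For the adjoint summands, write
$u_\gamma^{\pm m}=[u_\alpha,u_\beta]$ with $\alpha,\beta$ short. The
component of $c$ of degree $-2$ is additive on
$\langle u_\alpha,u_\beta\rangle$, so it vanishes at $u=u_\gamma$.
Likewise the component of degree $2$ vanishes at $v=u_{-\gamma}^{-1}$.
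On a summand with standard basis $e,h,f$ we thus have
$c(u)\in\langle e,h\rangle$ and $c(v)\in\langle h,f\rangle$. The first
space is the image of $u-1$, so we may assume $c(u)=0$. Using the
coboundary of $e$, we may also assume $c(v)=af$. The relation
$uvu=vuv$ now reads $a(f+h-e)=a(f-e)$. Hence $a=0$, which proves the
claim.

\smallskip
\noindent\emph{The invariant.}
Put $a_\gamma=\chi_\gamma(u_\gamma)$. The abelianization of
$\mathrm{SL}_2(\ZZ)$ is $\ZZ/12$, generated by a root element. So
$a_\gamma$ determines $\chi_\gamma$, and $3a_\gamma=0$. Inner
automorphisms act trivially on cohomology. Therefore, if $x\in\cF$
conjugates $S_\gamma$ to $S_{\gamma'}$ and $u_\gamma$ to
$u_{\gamma'}^{\pm1}$, then $xa_\gamma=\pm a_{\gamma'}$. In particular,
the $a_\gamma$ vanish simultaneously. Also, $a_\gamma$ is fixed by
$u_\alpha$ for $\alpha=\pm\gamma$ and for $\alpha\perp\gamma$. These
roots span the root space, so $a_\gamma\in M_0$ by
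Lemma~\ref{lem:fixed}(1).

If $\Psi\neq C_n$, some $h_\alpha$ inverts $u_\gamma$. It acts
trivially on $M_0$, so $a_\gamma=0$. If $\Phi$ is $A_3$ or $A_4$, we
get $a_\gamma\in k\Delta$. There remains $\Phi=A_{N-1}$ with $N\geq6$
even. For the highest root $\gamma$, the vector $a_\gamma$ is a
multiple of $E_{11}+E_{NN}$. Consider the linear form
$$
 l(v)=v_{11}+v_{22}+v_{N-1,N-1}+v_{NN}-4v_{33}
$$
on $\mathfrak{pgl}_N$. It is invariant under the subgroup of $\cF$ of
type $C_2$ acting on the coordinates $1,2,N-1,N$. So $l\circ c$ is
additive on this subgroup, in which $u_\gamma^2$ is a commutator.
Thus $l(a_\gamma)=l(c(u_\gamma))=0$, and $a_\gamma=0$.

\smallskip
\noindent\emph{Choice of a representative.}
Let $\cF$ act on $M$ affinely, by $x*v=xv+c(x)$. Moving the origin
changes $c$ by a coboundary. By the first step,
$$
 L_\gamma=\{v\in M\mid x*v=v+\chi_\gamma(x)\text{ for all }x\in S_\gamma\}
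$$
is a coset of $M^{S_\gamma}$. The $w_\alpha$ permute these cosets. We
shall choose the origin so that
\begin{equation}\label{eq:normal}
 c(w_\alpha)\in M_0\quad(\alpha\in\Psi),\qquad
 c(u_\gamma)\in a_\gamma+M_\gamma\quad(\gamma\text{ long}).
\end{equation}
It is enough that $M_0$ meet every $L_\gamma$ and be stable under the
affine action of the $w_\alpha$.

Suppose that $\Psi=C_n$. Distinct groups $S_\gamma$ commute, so the
projection onto one $L_\gamma$ along $M'$ preserves the others. Hence
the $L_\gamma$ have a common point, which we take as origin. Their
intersection is then contained in $M_0$ and is stable under the
$w_\alpha$. This gives \eqref{eq:normal}, with $c(u_\gamma)=a_\gamma$.
In particular, it gives the representative in the statement.

Suppose that $\Psi\neq C_n$. The finite $2$-group $D$ generated by the
$h_\alpha$ has a fixed point in every $L_\gamma$, by averaging. Take
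a fixed point as origin. The fixed set of $D$ is then
$M^D=M_0\oplus\bigoplus_\beta M_{2\beta}$, and the $w_\alpha$ preserve
it. This suffices unless $\Phi=A_{2n}$. In that case fix a short root
$\beta$. If $\gamma\perp\beta$, then $M_{2\beta}\subseteq M^{S_\gamma}$.
If not, the $2\beta$-coordinate is constant on $L_\gamma$. The
$w_\alpha$ with $\alpha\perp\beta$ permute the latter cosets
transitively. They act on the $2\beta$-coordinate by translations,
which are zero because $w_\alpha^4=1$. So the constant depends only on
$\beta$. Move the origin within $M^D$ to make all these constants zero.
Then $M_0$ has both required properties.

\smallskip
\noindent\emph{The short roots.}
It remains to show that a cocycle satisfying \eqref{eq:normal} with
$a_\gamma=0$ is a coboundary. Note that $c(h_\gamma)=0$, since
$c(h_\gamma)\in M_0$ and $h_\gamma^2=1$. Let $\beta,\gamma$ be as in
Lemma~\ref{lem:fixed}(3), and put $W=x_\beta(-1/2)c(u_\beta)$. Since
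$h_\gamma$ inverts $u_\beta$, we have $h_\gamma W=-W$. For
$\alpha\in\Psi(\beta)$ we have
$$
 (u_\alpha-1)c(u_\beta)=(u_\beta-1)c(u_\alpha)=0.
$$
So $W\in M_\beta$. Thus $c(u_\lambda)\in x_\lambda(1/2)M_\lambda$ for
every $\lambda\in\Psi$.

For $v\in M_0$ we have $(u_\lambda-1)v=x_\lambda(1/2)[e_\lambda,v]$.
By \eqref{eq:adj}, we can therefore move the origin within $M_0$ so
that $c(u_\alpha)=0$ for all simple $\alpha$. Then
$c(u_{-\alpha}^{-1})=u_\alpha^{-1}c(w_\alpha)$ lies both in
$M_{-\alpha}+M_{-2\alpha}$ and in $M_0+M_\alpha+M_{2\alpha}$, so it is
zero. These elements $u_{\pm\alpha}$ generate $\cF$, and $c=0$.
\end{proof}

\subsection{Local frame normalization}

Let $A$ be a henselian local ring with maximal ideal $\fn$ and residue
field $k$. Let $\psi\colon\cF\to\bG(A)$ be a homomorphism that reduces
to $\iota$. The entries of the matrices $\psi(u_\lambda)-u_\lambda$
generate a finitely generated ideal $I\subseteq\fn$. Modulo $\fn I$ we
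have $\psi(x)=(1+C(x))x$ for a cocycle
$C\colon\cF\to\fg\otimes I/\fn I$.

\begin{proposition}\label{prop:hensel}
After conjugating $\psi$ by an element congruent to $1$ modulo $\fn$,
the map
$$
 \operatorname{Hom}_k(I/\fn I,k)\longrightarrow H^1(\cF,M),\qquad
 l\longmapsto[l\circ C],
$$
is injective. In particular, $\psi$ is conjugate to $\iota$ if
$H^1(\cF,M)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fixed}(2), the linear map
$v\mapsto(\ad v\cdot u_\lambda-u_\lambda\cdot\ad v)_\lambda$ is
injective on $M$. Choose $r=\dim M$ matrix positions in this tuple on
which it is bijective. The entries of
$({}^g\psi(u_\lambda)-u_\lambda)_\lambda$ in these positions define a
morphism $\bG_A\to\mathbb A^r_A$. At the identity of the closed fiber
it vanishes and is \'etale. By Hensel's lemma it has a zero
$g\equiv1$. Replace $\psi$ by ${}^g\psi$.

If $l\circ C$ is the coboundary of $v$, the chosen entries give $v=0$.
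So $l$ kills all generators of $I$, and $l=0$. The last claim follows
from Nakayama's lemma.
\end{proof}

\section{The exceptional unitary types
\texorpdfstring{${}^2A_3$}{2A3} and \texorpdfstring{${}^2A_4$}{2A4}}
\label{sec:exceptional}

We realize the class left open by Theorem~\ref{thm:H1} and then bound
its parameter. Here $\bG=\mathrm{PGL}_N$ with $N=4$ or $5$. Let
$\gamma$ and $\beta$ be the long and the short simple root:
$$
\begin{array}{c|ccc}
 N&e_\gamma&e_{\beta,0}&e_{\beta,1}\\ \hline
 4&E_{23}&E_{12}&E_{34}\\
 5&E_{12}+E_{45}&E_{23}&E_{34}
\end{array}
$$
The group $\cF$ maps onto $E(\FF_3)=\mathrm{PSp}_4(\FF_3)$. Over
$\FF_3$, every $\bG_\Lambda$ has Lie algebra $\mathfrak{sl}_N(\FF_3)$.
Let $M^-$ be the $(-1)$-eigenspace of $\rho$ in it. It contains the
class of $\Delta$.

\subsection{The exceptional automorphisms}

\begin{lemma}\label{lem:cocycle}
There is a cocycle $c\colon E(\FF_3)\to M^-$ with $c(u_\gamma)=\Delta$
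and $c(u_\alpha)=\pm\Delta$ for every long root $\alpha$.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. The Weil
representation of $\mathrm{Sp}_4(\FF_3)$ acts on the functions
$\FF_3^2\to\mathbb Q(\omega)$; see \cite{Ge}. The center acts through
$(s_1,s_2)\mapsto(-s_1,-s_2)$. The element $u_\gamma$ multiplies by
$\omega^{\pm s_1^2}$, and $h_\gamma$ is, up to sign, the substitution
$s_1\mapsto-s_1$. The odd and the even functions form
subrepresentations of dimensions $4$ and $5$.

In the one of dimension $N$, choose a stable lattice over
$\mathcal O=\ZZ[\omega]_{(1-\omega)}$. Reduce it modulo $3$, noting
that $\mathcal O/3=\FF_3[\epsilon]$ with $\omega=1+\epsilon$ and
$\epsilon^2=0$. The only nontrivial irreducible
$\FF_3\mathrm{Sp}_4(\FF_3)$-modules of dimension at most five are the
symplectic and the orthogonal one \cite{Lu}. The actions of the center
and of $h_\gamma$ show that modulo $\epsilon$ we obtain the one of
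dimension $N$. So the representation is $x\mapsto(1+\epsilon c(x))x$
for a cocycle $c$. It vanishes on the center, and it has values in
$\mathfrak{sl}_N(\FF_3)$ because the group is perfect.

If $c$ were a coboundary, $u_\gamma$ would have determinant one on
both eigenspaces of $h_\gamma$. But the functions odd in $s_1$ form an
eigenspace of rank $2$ or $1$, on which $u_\gamma$ is the scalar
$1\pm\epsilon$. So the class of $c$ is nonzero. Take the representative
given by Theorem~\ref{thm:H1}, project it to $M^-$, and adjust the
sign.
\end{proof}

Fix such a cocycle $c$; Remark~\ref{rem:match} identifies the choice
made in \cite{BM}. For an element $z$ of any ring with $z^2=3z=0$,
define a homomorphism on $\cF$ by
$$
 \iota_z(x)=(1+zc(x))\,\iota(x).
$$

Every finitely generated subring of $R/\fb$ is a finite product of
copies of $\FF_3$. Hence an element $x\in G_\Lambda(R)$ defines a
locally constant function from $\operatorname{Spec}R/\fb$ to
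$G(\FF_3)$. Let $G'_\Lambda(R)$ be the group of those $x$ for which all
values lie in $E(\FF_3)$. It contains $q^{-1}E(R)$. For
$(A_3,\Lambda_w)$ it is the whole group, because then
$G_\Lambda(\FF_3)=\mathrm{Sp}_4(\FF_3)$. For $x\in G'_\Lambda(R)$,
define $c(x)\in M^-\otimes R/\fb$ pointwise, and put
$$
 \Theta_\delta(x)=(1+\delta c(x))\,x\qquad(\delta\in\mathcal E).
$$

\begin{proposition}\label{prop:theta}
The maps $\Theta_\delta$ are automorphisms of $G'_\Lambda(R)$ that
preserve $E_\Lambda(R)$ and commute with $q$. Moreover,
$\Theta_\delta\Theta_{\delta'}=\Theta_{\delta+\delta'}$.
\end{proposition}

\begin{proof}
We have $2\delta=\delta-\theta(\delta)\in\fb$, so $\delta\delta'=0$ and
$\Theta_\delta(x)\equiv x$ modulo $\fb$. The factor $1+\delta c(x)$ is
$\sigma$-fixed, since $\rho=-1$ on $M^-$ and $\theta=-1$ on $\delta R$.
The cocycle identity makes $\Theta_\delta$ a homomorphism. The addition
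law follows, and it provides the inverse.

The trace form makes $M^-$ self-dual. By Lemma~\ref{lem:fixed}(2),
$M^-$ is therefore spanned by the vectors $xv-v$ with $x\in\cF$. So
$1+M^-\otimes\delta R$ lies in $[E(R),G(R)]=E(R)$. Thus $\Theta_\delta$
preserves $E(R)$, and also the commutator subgroup $E_\Lambda(R)$ of
$q^{-1}E(R)$.
\end{proof}

\subsection{Local exceptional normalization}

\begin{proposition}\label{prop:exc}
Let $\varphi\in\Aut E(R)$, and let $\fm$ be a maximal ideal of $R$.
Over $A=A_\fm$, the map $\varphi\circ\iota$ is conjugate to $\iota_z$
for some $z\in A$ with $z^2=0$ and $z\fb=0$.
\end{proposition}

\begin{proof}
Put $\fn=\fm A$. Compose $\varphi$ with $E(R)\to\bG(A)$, and remove a
lift of the conjugator in Proposition~\ref{prop:res}. We obtain
$\psi\colon E(R)\to\bG(A)$ with reduction $\eta_*$. By
Theorem~\ref{thm:H1} and Proposition~\ref{prop:hensel}, we may assume
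that the ideal $I$ of $\psi\circ\iota$ is principal, $I=zA$. If $z=0$,
we are done. Otherwise $3\in\fn$, and after rescaling $z$ and
conjugating once more we have
$$
 \psi\circ\iota\equiv\iota_z\pmod{z\fn}.
$$
It suffices to prove that $z\fm=0$ and $\fb\subseteq\fm$.

\smallskip
\noindent\emph{Linearization.}
Fix $t\in R$, put $y=\psi(x_\beta(t))$, and let $J$ be the ideal
generated by the entries of $y-1$. It may be all of $A$. Until
\eqref{eq:cubic} we work modulo $z\fn J$. Then elements trivial modulo
$z\fn$ commute with every $b$ that is trivial modulo $J$. So on such
$b$, conjugation by $\psi(h_\gamma)$ is conjugation by $h_\gamma$, and
for long $\alpha$
\begin{equation}\label{eq:conj}
 {}^{\psi(u_\alpha)}b={}^{u_\alpha}\bigl((1\pm D(b))\,b\bigr),\qquad
 D(b)=z(\Delta-b\Delta)\in\fg\otimes zJ,
\end{equation}
with the sign of $c(u_\alpha)=\pm\Delta$. In particular,
Lemma~\ref{lem:recog} applies to $y$ modulo $zJ$. Hence
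$$
 y=v(1+W)v,\qquad v=\exp(Y/2),\qquad Y=t_0e_{\beta,0}+t_1e_{\beta,1},
$$
with $W\in\fg\otimes zJ$. Here $t_i$ reduces to $\eta\theta^i(t)$, and
$J=(t_0,t_1)$ by Nakayama's lemma. Since $h_\gamma W=-W$, only the
weights $\pm\beta$ and $\pm(\gamma+\beta)$ occur in $W$. Put
$$
 y_0=v^2,\qquad W'=W_{-\gamma-\beta},\qquad Y^*=[\Delta,Y],
$$
so that $y=(1+vW)y_0$.

\smallskip
\noindent\emph{The first relation.}
Let $\gamma'=\gamma+2\beta$. The element $y$ commutes with
$\psi(u_{\gamma'})$, so \eqref{eq:conj} gives
$(u_{\gamma'}-1)W=\mp z(v^{-1}-v)\Delta=\mp zY^*$. Taking the component
of weight $\beta$ and applying $\ad e_{-\gamma'}$, we get
\begin{equation}\label{eq:W}
 W'=\mp z[e_{-\gamma'},Y^*].
\end{equation}

\smallskip
\noindent\emph{The second relation.}
Write $u=u_\gamma$ and $e=e_\gamma$. For every $Y$, over any ring, $u$
commutes with its conjugate by $\exp Y$. Indeed, the two products of
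the matrix $e$ with its conjugate are both $0$ for $N=4$, and both
$\frac12t_0t_1E_{15}$ for $N=5$. Consequently $u$ commutes with
$b_0=[u,y_0]$, and $\psi(u)$ commutes with $b=[\psi(u),y]$. By
\eqref{eq:conj},
$$
 b=(1+B)b_0,\qquad B=(u-b_0)vW+uD(y_0),
$$
and the commutation with $\psi(u)$ says that
$$
 (u-1)B+uD(b_0)=0.
$$
Grade $\fg$ by the coefficient of $\gamma$. Up to terms of degree at
least two, $u=1+\ad e$ and $b_0=1+\ad(e-y_0e)$. The part of degree one
of the last equation is therefore
$$
 \bigl[e,\,[y_0e,vW']+D(y_0)\bigr]+z[y_0e,\Delta]=0.
$$
Take the component of weight $\gamma+\beta$. The term with $D(y_0)$ and
the last term each contribute $z[e,Y^*]$. Since $\ad e$ maps
$\fg_\beta$ isomorphically onto $\fg_{\gamma+\beta}$, we obtain
$$
 2zY^*=-[y_0e,vW']_\beta.
$$

By \eqref{eq:W}, the right side is $z$ times a homogeneous cubic
function of $Y$ defined over $\ZZ'$. This function commutes with the
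torus $s\mapsto1+(s-1)\Delta$, which fixes $e_\gamma$ and
$e_{-\gamma'}$ and scales $t_0,t_1$ by the mutually inverse characters
$s^{\pm1}$. So its $i$th coordinate is a constant multiple of
$t_it_0t_1$. Thus $zt_i(1-\kappa_it_0t_1)\in z\fn J$, with constants
$\kappa_i\in\ZZ'$ independent of $t$. Taking $t=1$ and using
$z\notin z\fn$ gives $\kappa_i\equiv1$ modulo $\fn$. Hence, for every
$t\in R$,
\begin{equation}\label{eq:cubic}
 zt_i(1-t_0t_1)\in z\fn J\qquad(i=0,1).
\end{equation}

\smallskip
\noindent\emph{Consequences of the cubic equation.}
Put $\fa=\ker\eta\cap\ker\eta\theta$. If $t\notin\fa$, some $t_i$ is a
unit, and \eqref{eq:cubic} gives $\eta(t\theta(t))=1$. So every nonzero
element of $R/\fa$ has norm one. Then $R/\fa$ is a field with fixed
field $\FF_3$. As the norm from $\FF_9$ is surjective,
$R/\fa=\FF_3$. If $t\in\fa$, then \eqref{eq:cubic} gives
$zJ\subseteq z\fn J$, so $zJ=0$.

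Over $\overline A=A/\Ann_A(z)$, the map $\psi$ thus kills
$x_\beta(\fa)$ and its Weyl conjugates. Since $R=\ZZ+\fa$ and
$3\in\fa$, it follows from \eqref{eq:exp} and \eqref{eq:long} that the
image of $\psi$ is generated by the $\psi(u_\lambda)$, and that their
cubes are trivial. These relations and the commutator formulas present
$\mathrm{Sp}_4(\FF_3)$ \cite[Theorem~9]{St1}. So the image is a
quotient of this group.

Since $\varphi$ is surjective, the natural image of $E(R)$ in
$\bG(\overline A)$ is conjugate to the image of $\psi$. It maps onto
the simple group $E(K_\fp)\supseteq E(\FF_3)$, where $\fp=\fm\cap R_0$.
Hence $K_\fp=\FF_3$, so that $\fb\subseteq\fm$, and the kernel of this
map has order at most two. For $r\in\fm$, the element
$x_\beta(r)=x_\beta(r/2)^2$ is therefore trivial over $\overline A$.
This means that $zr=0$.
\end{proof}

\begin{remark}\label{rem:match}
Adding a multiple of the coboundary of $\Delta$, we can arrange that
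$W=x_\beta(-1/2)c(u_\beta)$ has no component of weight $\beta$. As in
\eqref{eq:W}, commutation with $u_{-\gamma}$ and $u_{\gamma'}$ then gives
$$
 W=-\sum_{\alpha=-\gamma,\gamma'}[e_{-\alpha},[c(u_\alpha),e_\beta]]
  =-(E_{13}+E_{31}+E_{N-2,N}+E_{N,N-2}).
$$
We have $c(w_\gamma)=0$, and $c(w_\beta)$ has weight zero by
\eqref{eq:normal}. Modulo the weights not proportional to $\beta$, the
relations $w_\beta=u_\beta u_{-\beta}^{-1}u_\beta$ and
$u_{-\beta}^{-1}={}^{w_\beta}u_\beta$ give
$u_\beta^{-1}c(w_\beta)=(1-u_{-\beta}^{-1})c(w_\beta)$. So
$c(w_\beta)=0$. With this choice, $\Theta_\delta$ is given by the root
formulas of \cite[Subsection~7.2]{BM}.
\end{remark}

\section{The triality type \texorpdfstring{${}^3D_4$}{3D4}}
\label{sec:triality}

Let $m=3$. We construct $\mu_\sharp$ by describing $G_\Lambda(R)$ in
terms of the ring and its trace alone. The lattice $\Lambda$ is
$\Lambda_r$ or $\Lambda_w$, so $S_3=\langle\rho,\pi\rangle$ acts on
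$\bG_\Lambda$.

Let $\Omega$ be the set of ring automorphisms $\kappa$ of $R$ with
$\kappa^3=1$ and $1+\kappa+\kappa^2=\Tr$. The group $S_3$ acts on the
ring of functions $\Omega\to R$ by
$$
 (\rho f)(\kappa)=\kappa(f(\kappa)),\qquad
 (\pi f)(\kappa)=f(\kappa^{-1}).
$$
Identify $R$ with the constant functions, and let $\widetilde R$ be the
subring spanned by the products $a\,\rho(b)$ with $a,b\in R$. It is
$S_3$-stable, because $\pi\rho(b)=\rho^2(b)=\Tr b-b-\rho(b)$. The same
identity gives $(1+\pi)(a\,\rho(b))=a(\Tr b-b)$. Hence
\begin{equation}\label{eq:inv}
 \widetilde R^{\,\pi}=R,\qquad \widetilde R^{\,S_3}=R_0.
\end{equation}
Evaluation at $\theta$ is a homomorphism $\widetilde R\to R$ that is
the identity on $R$ and intertwines $\rho$ with $\theta$.

\begin{proposition}\label{prop:tri}
Let $S_3$ act on $\bG_\Lambda(\widetilde R)$ through both the diagram
and the coefficients. Evaluation at $\theta$ gives an isomorphism
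$\bG_\Lambda(\widetilde R)^{S_3}\to G_\Lambda(R)$.
\end{proposition}

\begin{proof}
The group $S_3$ permutes the basis $(e_{\lambda,i})_i$ of each
$\fg_\lambda$, and also a basis of $\Lambda$, with stabilizers $S_3$ or
conjugates of $\langle\pi\rangle$. By \eqref{eq:inv}, evaluation is
bijective on the fixed points of each $\bU_\lambda$ and of the torus.
So it is bijective on the fixed points of the open cell.

Let $g$ be in the kernel, and let $\fa\subset\widetilde R$ be the
smallest ideal modulo which $g$ is trivial. It is $S_3$-stable and is
killed by evaluation, so $\fa^\pi=0$ by \eqref{eq:inv}. Thus $\pi=-1$
on $\fa$, which forces $\fa^2=0$. Therefore $g$ lies in the open cell,
and $g=1$.

These arguments remain valid after localization at any multiplicative
subset of $R_0$. By Lemma~\ref{lem:local}, an element of $G_\Lambda(R)$
has a preimage over each $\widetilde R_\fp$, and hence over
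$\widetilde R[1/s]$ for some $s\in R_0\setminus\fp$. By injectivity
these preimages agree on overlaps, so they glue.
\end{proof}

An element $\mu\in\Aut_{\mathrm{tr}}(R,\theta)$ acts on functions by
$(\mu f)(\kappa)=\mu(f(\mu^{-1}\kappa\mu))$. This action extends $\mu$
and commutes with $S_3$, so it preserves $\widetilde R$. We define
$\mu_\sharp$ to be the entrywise action on
$\bG_\Lambda(\widetilde R)^{S_3}\simeq G_\Lambda(R)$. It commutes with
$q$. Since $x_\lambda(t)$ corresponds to
$\exp(\sum_i\rho^i(t)e_{\lambda,i})$, we have
$\mu_\sharp(x_\lambda(t))=x_\lambda(\mu(t))$.

\section{Global normalization and coefficient recovery}
\label{sec:global}

We return to all types and prove Theorem~\ref{thm:A} for the adjoint
group. A \emph{datum} over a ring $T$ is a pair $(g,z)$ with
$g\in\bG^+(T)$, $z\in T$, and $z^2=3z=0$. Outside $A_3$ and $A_4$ we
require $z=0$ and put $\iota_0=\iota$.

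\subsection{The global transporter}

\begin{lemma}\label{lem:unique}
A datum $(g,z)$ is determined by the homomorphism ${}^g\iota_z$.
\end{lemma}

\begin{proof}
We may assume that $T$ is local, with maximal ideal $\fn$, and that
${}^g\iota_z=\iota_{z'}$. Over the residue field, $g$ fixes the product
of the $u_\alpha$ over the simple roots $\alpha$. This product is a
regular unipotent element of $\bG$, and such an element lies in a
unique Borel subgroup \cite[\S3]{St2}. The same applies to the negative
simple roots. So the reduction of $g$ lies in $\bT\rtimes\mathcal D$.
As it fixes each simple $u_\alpha$, its diagram part lies in
$\mathcal D_0\cap\bG^+=1$, and its torus part is trivial.

Let $J\subseteq\fn$ be generated by $z'-z$ and the entries of $g-1$.
By Nakayama's lemma we may assume $\fn J=0$. Then $g=1+W$ with
$W\in\fg\otimes J$, and $W-xW=(z'-z)c(x)$ for all $x\in\cF$. Since $c$
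is not a coboundary over any field of characteristic three, $z=z'$.
Lemma~\ref{lem:fixed}(2) then gives $W=0$.
\end{proof}

\begin{theorem}[Global frame normalization]\label{thm:global}
For $\varphi\in\Aut E(R)$ there is a unique datum $(g,\delta)$ over $R$
with $\varphi\circ\iota={}^g\iota_\delta$. It satisfies
$g\in\bG^+(R)^\sigma$ and $\delta\in\mathcal E$.
\end{theorem}

\begin{proof}
The data that satisfy this equation over $R$-algebras are the points of
an affine scheme $\operatorname{Spec}B$. By Lemma~\ref{lem:unique}, it
has at most one point over any $R$-algebra. It has a point over each
$A_\fm$. For $A_3$ and $A_4$ this is Proposition~\ref{prop:exc}. In the
other types, lift the conjugator of Proposition~\ref{prop:res} to
$A_\fm$ and apply Theorem~\ref{thm:H1} and
Proposition~\ref{prop:hensel}.

A monomorphism with a section is an isomorphism. So $R\to B$ becomes
bijective after tensoring with every $A_\fm$, and it is bijective by
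faithful flatness. This gives $(g,\delta)$. Applying $\sigma$ to the
equation yields the solution $(\sigma(g),-\theta(\delta))$, which must
be the same one. Finally, $\delta\fb=0$ holds over every $A_\fm$, and
hence over $R$.
\end{proof}

\subsection{Coefficient recovery}

\begin{theorem}\label{thm:coeff}
An automorphism $\varphi$ of $E(R)$ that fixes the frame is $\mu_\sharp$
for a unique $\mu\in\Aut_{\mathrm{tr}}(R,\theta)$.
\end{theorem}

\begin{proof}
\noindent\emph{Root subgroups.}
By Lemma~\ref{lem:unique}, the conjugators in
Proposition~\ref{prop:res} are trivial. For short $\beta$,
Lemma~\ref{lem:recog} therefore puts $\varphi(x_\beta(t))$ in
$\bV_\beta$ over every $A_\fm$, and hence over $R$. The same holds for
$\varphi^{-1}$. By \eqref{eq:long}, $\varphi$ preserves every
$\bV_\nu(R)^\sigma$.

Let $\beta,\gamma$ be adjacent simple roots, with $\beta$ short and
$\gamma$ long. Write
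$$
 \varphi(x_\beta(t))=x_\beta(\mu(t)),\qquad
 \varphi(x_\gamma(s))=x_\gamma(\mu'(s)).
$$
The bijections $\mu,\mu'$ fix $1$. They are additive by
\eqref{eq:exp}, and so they are $\ZZ'$-linear.

\smallskip
\noindent\emph{One commutator.}
Let $\beta_i$ and $\gamma_0$ be the absolute roots of $e_{\beta,i}$ and
$e_{\gamma,0}$, numbered so that $\gamma_0$ is adjacent to $\beta_0$.
Put
$$
\begin{array}{lll}
 Q(t)=t\,\theta(t),&\xi=\gamma_0+\beta_0+\beta_1=w_\beta\gamma_0
   &\text{if }m=2,\\[2pt]
 Q(t)=\theta(t)\theta^2(t),&\xi=\gamma_0+\beta_1+\beta_2
   =w_\beta w_\gamma\beta_0&\text{if }m=3.
\end{array}
$$
Up to constant units of $\ZZ'$, the commutator
$[x_\beta(t),x_\gamma(s)]$ has coordinate $st$ at the absolute root
$\gamma_0+\beta_0=w_\gamma\beta_0$, and coordinate $sQ(t)$ at $\xi$.
Since $\varphi$ fixes $w_\beta$ and $w_\gamma$, it acts on the first
coordinate by $\mu$. Thus $\mu(st)=\mu'(s)\mu(t)$, and $t=1$ shows that
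$\mu'$ is a restriction of $\mu$. So $\varphi$ also acts by $\mu$ on the
second coordinate. We conclude that
$$
 \mu(st)=\mu(s)\mu(t),\qquad\mu(Q(t))=Q(\mu(t))
 \qquad(s\in R_0,\ t\in R).
$$
The expression $Q(t+1)-Q(t)-1$ is $\Tr t$ for $m=2$ and $\Tr t-t$ for
$m=3$. Hence $\mu$ commutes with $\Tr$. Moreover,
$$
 t^2=\begin{cases}t\Tr t-Q(t),&m=2,\\
 t\Tr t+Q(t)-\Tr Q(t),&m=3.\end{cases}
$$
So $\mu$ preserves squares, and hence products. Finally, $\varphi$ and
$\mu_\sharp$ agree on the frame and on $x_\beta(R)$, and these generate
$E(R)$.
\end{proof}

Theorem~\ref{thm:A} for $\Lambda=\Lambda_r$ follows. Indeed, by
\eqref{eq:plus} and Theorem~\ref{thm:global}, a given $\varphi$ agrees
on the frame with $i_g\circ\Gamma_{\mathbf e}\circ\Theta_\delta$ for a
unique triple $(g,\mathbf e,\delta)$. The remaining factor is given by
Theorem~\ref{thm:coeff}.

\section{Arbitrary isogeny types and full groups}\label{sec:full}

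All factors have been constructed compatibly with the central
isogenies. It remains to establish two obstructions and to show that
the elementary subgroup is characteristic. By Lemma~\ref{lem:unique},
\begin{equation}\label{eq:center}
 C_{G_\Lambda(R)}(E_\Lambda(R))=Z(G_\Lambda(R))
 =\ker\bigl(q\colon G_\Lambda(R)\to G(R)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:center}, $E(R)$ is the quotient of $E_\Lambda(R)$ by its
center. Two homomorphisms from a perfect group that agree modulo the
center of the target are equal. So $\Aut E_\Lambda(R)$ embeds in
$\Aut E(R)$. The image contains all $i_g$, $\Theta_\delta$, and
$\mu_\sharp$, and all $\Gamma_{\mathbf e}$ with
$\mathbf e\in\mathcal C_\Lambda$. We must show that it contains no other
$\Gamma_{\mathbf e}$.

This concerns only ${}^2D_4$ with $\Lambda=\Lambda_r+\ZZ\omega_1$, where
$\rho$ exchanges the nodes $3$ and $4$ and $\omega_1$ is the first
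fundamental weight. Let $p\colon E_{\Lambda_w}(R)\to E_\Lambda(R)$ be
the projection. If $\varphi$ lifts $\Gamma_{\mathbf e}$, then
$\varphi\circ p=p\circ\Gamma_{\mathbf e}$ by perfectness. So
$\Gamma_{\mathbf e}$ preserves $\ker p$. For the short simple root
$\beta$, this kernel contains
$h_\beta=\alpha_3^\vee(-1)\alpha_4^\vee(-1)$. Therefore
$$
 1=\omega_1(\Gamma_{\mathbf e}(h_\beta))=e_0-e_1-e_2,
$$
and $e_1=e_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\noindent\emph{Characteristicity.}
Let $\varphi\in\Aut G_\Lambda(R)$, and put $L=\varphi(E_\Lambda(R))$.
This is a normal subgroup, and its centralizer is the center. Suppose
that $E_\Lambda(R)\not\subseteq L$. By perfectness,
$q(L\cap E_\Lambda(R))$ is a proper normal subgroup of $E(R)$, so it
lies in some $N_\fp$. The image of $L$ in $G(K_\fp)$ then centralizes
$E(K_\fp)$, and so it is trivial.

Put $b=q(\varphi(h_\gamma))$ for a long root $\gamma$. The matrix
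$(1-b)/2$ is idempotent. The locus in $\operatorname{Spec}R$ where it
vanishes is open, closed, and $\theta$-stable, and it contains the
points over $\fp$. So $b$ is trivial over $\varepsilon R$ for a nonzero
idempotent $\varepsilon\in R_0$. By Lemma~\ref{lem:gen}, the same holds
for all of $q(L)$. The nonabelian direct factor
$G_\Lambda(\varepsilon R)$ therefore centralizes $L$, a contradiction.
Thus $E_\Lambda(R)\subseteq L$, and the same argument for
$\varphi^{-1}$ gives equality.

\smallskip
\noindent\emph{The kernel of restriction.}
If $\varphi$ fixes the normal subgroup $E_\Lambda(R)$ pointwise, then
$x^{-1}\varphi(x)$ centralizes that subgroup for every $x$. So
$\varphi$ is central by \eqref{eq:center}. Conversely, a central
automorphism fixes the perfect group $E_\Lambda(R)$ pointwise. For
$\Lambda=\Lambda_r$ the center is trivial.

\smallskip
\noindent\emph{The image of restriction.}
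The factors $i_g$, $\Gamma_{\mathbf e}$, and $\mu_\sharp$ are defined on
$G_\Lambda(R)$. So is $\Theta_\delta$ for $(A_3,\Lambda_w)$, by
Proposition~\ref{prop:theta}. In the other forms of $A_3$ and $A_4$, the
matrix
$$
 \diag(1,1,-1,-1)\qquad\text{or}\qquad\diag(1,-1,1,-1,1)
$$
defines an element $t\in G_\Lambda(R)$. Indeed, $\sigma$ fixes the
second matrix and multiplies the first by $-1$, which is trivial in
these forms. Conjugation by $t$ sends each $u_\lambda$ to
$u_\lambda^{\pm1}$ and inverts $u_\gamma$, where $\gamma$ is the long
simple root. So the cocycle $x\mapsto t\,c(t^{-1}xt)$ takes the value
$-\Delta$ at $u_\gamma$. By Theorem~\ref{thm:H1} it is cohomologous to
$-c$. Thus, in the adjoint group, the restriction of
$i_t\Theta_\delta i_t^{-1}$ to $\cF$ is conjugate to $\iota_{-\delta}$.

If $\Theta_\delta$ extends to an automorphism $\varphi$ of
$G_\Lambda(R)$, then
$i_t\Theta_\delta i_t^{-1}=i_{t\varphi(t)^{-1}}\Theta_\delta$. The same
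restriction is then conjugate to $\iota_\delta$, and
Lemma~\ref{lem:unique} gives $\delta=0$. This determines the image of
restriction. Together with its kernel and Theorem~\ref{thm:A}, it gives
the existence and uniqueness of the decomposition.
\end{proof}

\end{document}
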